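\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cW{\mathcal{W}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Witten deformation for noncompact manifolds\\ under sharp tameness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai and Yan identified the $L^2$ cohomology of the Witten differential $d_{Tf}$, for large $T$, with the Thom--Smale cohomology of $f$ and with a relative cohomology group. They assumed bounded geometry, a lower bound for $|\nabla f|$, and an upper bound for $|\nabla^2f|/|\nabla f|^2$ near infinity. We remove the first assumption and find the optimal range of $T$. For harmonic forms we remove the second as well. The third cannot be dropped for real functions, but we prove that it can be dropped for Landau--Ginzburg models of bounded geometry, for every $T>0$. In particular, the Witten Laplacian of a polynomial on $\C^m$ is Fredholm if and only if the polynomial is tame in Broughton's sense, and has discrete spectrum if and only if its gradient is proper.
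\end{abstract}

\section{Introduction}

\subsection{Overview}
On a closed manifold, Witten's differential $d_{Tf}=d+T\,df\wedge$ is conjugate to $d$ by a bounded operator, and letting $T\to\infty$ connects Hodge theory with Morse theory \cite{Wi}. On a noncompact manifold the conjugation is unbounded, and the $L^2$ cohomology depends on the behavior of $f$ at infinity.

Dai and Yan \cite{DY} computed this cohomology for \emph{well tame} Morse functions. This means that $M$ has bounded geometry and that, near infinity, $|\nabla f|$ is bounded away from zero and $|\nabla^2f|\le C|\nabla f|^2$. For large $T$ they obtained the cohomology of $M$ relative to a low sublevel set of $f$. Related weighted Hodge theorems, which recover the de Rham cohomology of $M$ under conditions on the curvature and the weight, are due to Ahmed--Stroock \cite{AS} and He \cite{He}.

The motivating examples are the Landau--Ginzburg models, where $M$ is K\"ahler and $f=W+\bar W$ with $W$ holomorphic. Their $L^2$ theory was developed by Klimek--Lesniewski \cite{KL}, Fan \cite{Fa} and Li--Wen \cite{LW}. Recently Fan and Wang \cite{FW} treated closed holomorphic one-forms on Stein manifolds without curvature bounds. All these works bound the Hessian by the square of the gradient. The topological theory needs no such bound: Broughton \cite{Br} calls a polynomial \emph{tame} when its gradient is bounded away from zero near infinity. The difference between these conditions is noted in \cite[\S2.3]{LW}.

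In this paper we examine each of the hypotheses of \cite{DY}. The curvature bounds are removed, with the optimal range of $T$, by a homotopy along the gradient flow. Homotopies of this kind appear in \cite{FS,Pa,DY}, and the inequality behind ours is of Donnelly--Xavier type \cite{DX}.

The harder part is to remove the Hessian bound for holomorphic $W$. The Hessian term in the Witten Laplacian may then dominate $|\nabla f|^2$, so pointwise estimates fail. We show instead that a form of low energy forces a bounded quadratic perturbation of $W$ to have a critical point nearby. The proof combines two familiar features of K\"ahler geometry. The Lefschetz operator can confine cohomology to the middle degree, as in Gromov's work \cite{Gr}. Also, scaling a Higgs field does not change the isomorphism class of its Dolbeault complex, cf.\ \cite{Si}.

\subsection{Notations and basic setup}
Let $(M,g)$ be a complete, connected, noncompact Riemannian manifold of dimension $n$. It has \emph{bounded geometry} if its injectivity radius is positive and its curvature tensor is bounded together with each covariant derivative. For a smooth function $F$, let $d_F=d+dF\wedge$, let $\delta_F$ be its adjoint, and put
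\[\Box_F=(d_F+\delta_F)^2,\qquad \Sigma(F)=\inf\sigma_{\rm ess}(\Box_F)\in[0,\infty].\]
We write $H^*_{(2)}(M,d_F)$ for the unreduced $L^2$ cohomology.

We use the following standard facts \cite{Ch,BL}. The space $\Omega_c(M)$ of compactly supported smooth forms is a core for the maximal extensions of $d_F$, $\delta_F$, $d_F+\delta_F$ and $\Box_F$. The $L^2$ cohomology can be computed with smooth forms. It is finite dimensional if and only if $\Sigma(F)>0$, and it is then isomorphic to $\ker\Box_F$. We also use Persson's formula
\[\Sigma(F)=\sup_{K\text{ compact}}\ \inf_{0\ne u\in\Omega_c(M\setminus K)}\la\Box_Fu,u\ra/\|u\|^2 .\]

For a smooth function $f$ put $U_c=\{f<-c\}$ and
\[\epsilon_f=\liminf_{x\to\infty}|\nabla f|,\qquad
c_f=\limsup_{x\to\infty}\frac{|\nabla^2f|}{|\nabla f|^2},\qquad
\tau_f=\limsup_{x\to\infty}\frac{\sum_i|\kappa_i|}{2|\nabla f|}.\]
Here $|\nabla^2f|$ is the operator norm and $\kappa_1,\dots,\kappa_{n-1}$ are the principal curvatures of the level sets. We set $c_f=\tau_f=\infty$ if the critical set is not compact. When $c_f$ is finite,
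\[\tau_f\le\tfrac{n-1}2\,c_f.\]
The constant $c$ is always taken sufficiently large.

\subsection{Main results}
Our main technical result is a local estimate. It involves no upper bound on $W$ or its derivatives.

\begin{thm}\label{local}
For every $m\ge1$ and $A>0$ there is $C\ge1$ with the following property. Let $W$ be holomorphic on a ball $B(z_0,Cr)\subset\C^m$, with $|dW|\ge C/r$ there, and let $f=W+\bar W$. Then
\[\la\Box_fu,u\ra\ge A^2r^{-2}\|u\|^2\qquad\text{for all }u\in\Omega_c(B(z_0,r)).\]
\end{thm}

The next theorem computes the $L^2$ cohomology. The function $f$ need not be Morse or proper.

\begin{thm}\label{main}
Let $(M,g)$ be complete and $\epsilon_f>0$. Then $\Sigma(Tf)>0$ and
\[H^*_{(2)}(M,d_{Tf})\cong\ker\Box_{Tf}\cong H^*(M,U_c;\R)\]
in each of the following cases.
\begin{enumerate}
\item[(a)] $T>\tau_f$. In this case $\Sigma(Tf)\ge(T-\tau_f)^2\epsilon_f^2$.
\item[(b)] $T>0$ is arbitrary, $M$ is K\"ahler, $f=W+\bar W$ with $W$ holomorphic, and either $M$ has bounded geometry or $\tau_f<\infty$.
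\end{enumerate}
In both cases the spectrum of $\Box_{Tf}$ is discrete if $\epsilon_f=\infty$.
\end{thm}

On $\C^m$ the remaining hypothesis $\epsilon_f>0$ is also necessary.

\begin{thm}\label{flat}
There is $a_m>0$ such that for every entire function $W$ on $\C^m$ and every $T>0$, with $f=W+\bar W$,
\[a_mT^2\epsilon_f^2\le\Sigma(Tf)\le T^2\epsilon_f^2.\]
Thus $\Box_{Tf}$ is Fredholm if and only if $\epsilon_f>0$, and has discrete spectrum if and only if $|dW|\to\infty$.
\end{thm}

For example, $W=xy+xz^4+z^5$ has the proper gradient $(y+z^4,\,x,\,4xz^3+5z^4)$, so its spectrum is discrete. It is not well tame: along the curve $x=-5z/4$, $y=-z^4$ we have $|dW|=O(|z|)$, while $\partial_x\partial_zW=4z^3$.

For harmonic forms on a Riemannian manifold, the Hessian bound alone suffices.

\begin{thm}\label{reduced}
If $(M,g)$ is complete, $c_f<\infty$ and $T>nc_f/2$, then $\ker\Box_{Tf}\cong H^*(M,U_c;\R)$.
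\end{thm}

Under any of these hypotheses, if $f$ is Morse--Smale then its Thom--Smale complex is a complex and computes $H^*(M,U_c)$ (Proposition \ref{ts}). So Theorem \ref{main}(a) gives the main theorem of \cite{DY} without bounded geometry and with $T_0=(n-1)c_f/2$. This threshold is optimal even under bounded geometry. The bound for $\Sigma(Tf)$ in (a) and the threshold in Theorem \ref{reduced} are optimal too, and (b) has no analogue for real functions on $\R^2$. We do not know whether (b) holds on every complete K\"ahler manifold.

\subsection{Organization}
Section \ref{sts} treats the topology of the gradient flow. Section \ref{shom} constructs the homotopy and proves Theorems \ref{main}(a) and \ref{reduced}. In Section \ref{slg} we deduce Theorems \ref{main}(b) and \ref{flat} from Theorem \ref{local}. Section \ref{sex} contains the counterexamples. The proof of Theorem \ref{local} is deferred to Section \ref{sloc}.

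\section{Thom--Smale theory}\label{sts}

We call $(g,f,X,K)$ \emph{admissible} if $g$ is complete, $K$ is compact, $X$ is a smooth positive multiple of $\nabla f$ with $|X|\le1$, and for some $\epsilon>0$
\[|X|=1,\qquad Xf\ge\epsilon\qquad\text{on }M\setminus K.\]
Suppose the critical set of $f$ is compact, and choose a smooth positive function $q\ge|\nabla f|$ equal to $|\nabla f|$ near infinity. There are two examples, each with $K$ large.
\begin{itemize}
\item If $\epsilon_f>0$, then $(g,f,\nabla f/q,K)$ is admissible.
\item If $c_f<\infty$, then $1/q$ has bounded gradient and so grows at most linearly. Hence $\tilde g=q^2g$ is complete, and $(\tilde g,f,\nabla f/q^2,K)$ is admissible.
\end{itemize}

Fix admissible data and let $\phi_t$ be the flow of $-X$. Choose $0\le V\in C_c^\infty(M)$ equal to $1$ on the $1$-neighborhood of $K$. Put $K_1=\supp V$ and take $c>\max_{K_1}|f|$. The flow shows that $H^*(M,U_c)\cong H^*(M,\overline U_c)$ does not depend on such $c$.

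\begin{prop}\label{ts}
$H^*(M,U_c)$ is finite dimensional. If $f$ is Morse and its gradient flow satisfies the Smale transversality condition, then the Thom--Smale differential has square zero and its cohomology is $H^*(M,U_c)$.
\end{prop}

\begin{proof}
The function $\Theta(x)=\int_\R V(\phi_tx)\,dt$ is flow invariant and lower semicontinuous. If $\Theta(x)<1$, the orbit of $x$ avoids $K$, so it crosses $\{|f|\le c\}$ in finite time, as do nearby orbits. Thus $\{\Theta<1\}$ is open and $\Theta$ is smooth there. Choose a regular value $s\in(0,1)$ and put
\[N=\{\Theta\ge s,\ |f|\le c\},\qquad N_-=N\cap\{f=-c\}.\]
Each point of the closed set $N$ reaches $K_1$, forward or backward, in time at most $2c/\epsilon$. So $N$ is a compact manifold with corners.

The flow identifies each of $\{\Theta\le s\}$ and $\{\Theta=s\}$ with the product of a level set and $\R$, with $f$ as the last coordinate. Their cohomology relative to $\{f\le-c\}$ therefore vanishes. By Mayer--Vietoris, followed by retraction of $\{\Theta\ge s\}$ along the flow, $H^*(M,\overline U_c)\cong H^*(N,N_-)$.

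The maximal invariant subset of $N$ is the union of all bounded orbits. It lies in the interior of $N$, and $N_-$ is the exit set. So $(N,N_-)$ is a Conley index pair for it. For a compact isolated invariant set of a Morse--Smale gradient flow, the critical points and connecting orbits in the set define a complex whose cohomology is that of an index pair \cite{Fl,RV}. This gives the last assertion.
\end{proof}

\section{The spectrum and cohomology of the Witten complex}\label{shom}

We keep the notation of Section \ref{sts} and fix a smooth function $F$. In this section $\|\alpha\|^2=\int|\alpha|^2e^{-2F}dvol$, and $\|\alpha\|_Q$ is the same norm over a subset $Q$. Multiplication by $e^F$ identifies the $L^2$ complex of $d_F$ with the complex of $d$ on this weighted space $L^2_F$.

\subsection{A homotopy along the flow}
Outside $K$, let $\kappa_1,\dots,\kappa_{n-1}$ be the eigenvalues of $\kappa=\frac12L_Xg|_{X^\perp}$. For a fixed $\lambda>0$ consider the conditions
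\begin{equation*}
XF+\sum_{i\in I}\kappa_i-\frac12\sum_{i=1}^{n-1}\kappa_i\ge\lambda\quad\text{on }M\setminus K,\text{ whenever }|I|=j.\tag{$A_j$}
\end{equation*}
They are vacuous for $j=-1$ and $j=n$. Let $\sigma(x)\in[0,\infty]$ be the first time $t\ge0$ at which $\phi_tx\in K$.

\begin{lem}\label{decay}
If $(A_j)$ holds and $\gamma$ is a $j$-form with $\iota_X\gamma=0$, then $\|\phi_t^*\gamma\|_{\{\sigma>t\}}\le e^{-\lambda t}\|\gamma\|$.
\end{lem}

\begin{proof}
Let $\beta$ be a flow invariant $j$-form along an orbit segment outside $K$, with $\iota_X\beta=0$. Let $\kappa$ act on forms as a derivation. Then $X|\beta|^2=-2\la\kappa\beta,\beta\ra$, and $\operatorname{div}X=\sum\kappa_i$ because $|X|=1$. By $(A_j)$, the density $\varpi=|\beta|^2e^{-2F}dvol$ satisfies $L_X\varpi\le-2\lambda\varpi$. Hence on $\{\sigma>t\}$
\[|\phi_t^*\gamma|^2e^{-2F}dvol\le e^{-2\lambda t}\,\phi_t^*\big(|\gamma|^2e^{-2F}dvol\big).\]
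Integrating gives the claim.
\end{proof}

Choose a smooth $\psi:[0,\infty)\to[0,1]$ with $\psi(0)=1$ and $\psi=0$ on $[\frac12,\infty)$. Put
\[\mu_t(x)=\psi\Big(V(x)+\int_0^tV(\phi_sx)\,ds\Big).\]
This function has the following properties.
\begin{itemize}
\item $\mu$ vanishes near $(t,x)$ if $t\ge\sigma(x)$, and $\mu_t=1$ on $U_c$.
\item Outside $K_1$ we have $\mu_0=1$ and $\partial_t\mu_t+X\mu_t=0$.
\item On a given compact set, $\mu_t$ is independent of $t$ for large $t$. Indeed, each orbit from that set meets $K$ or enters $U_c$ within a uniform time.
\end{itemize}
For a form $\alpha$ vanishing on some $U_{c'}$, define
\begin{align*}
G\alpha&=\int_0^\infty\mu_t\,\phi_t^*\iota_X\alpha\,dt,\\
P\alpha&=(1-\mu_0)\alpha-\int_0^\infty\big(d\mu_t\wedge\phi_t^*\iota_X\alpha+\partial_t\mu_t\,\phi_t^*\alpha\big)\,dt.
\end{align*}
Locally these are integrals over bounded intervals, so they make sense for $\alpha\in L^2_{loc}$. If also $d\alpha\in L^2_{loc}$, Cartan's formula and integration by parts in $t$ give
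\begin{equation}\label{hom}
\alpha-P\alpha=dG\alpha+Gd\alpha.
\end{equation}
In particular $P$ commutes with $d$. The properties of $\mu$ show that $P\alpha=0$ on $U_c$ and that $\iota_XP\alpha=0$ outside $K_1$. Applying the latter to $d\alpha$ as well, we get $L_XP\alpha=0$ outside $K_1$.

Let $\cW^*$ be the Fr\'echet complex of forms $\alpha$ that vanish on $U_c$ and have $\alpha,d\alpha\in L^2_{loc}$. It is preserved by $G$ and $P$. The corresponding sheaves form a fine resolution of the constant sheaf on $\{f>-c\}$ extended by zero. At points of $\{f>-c\}$ this is the $L^2$ Poincar\'e lemma, and at points of $\{f=-c\}$ one integrates along the flow. So $H^*(\cW)\cong H^*(M,U_c)$. As this is finite dimensional, $d\cW^{k-1}$ is closed in $\cW^k$ by the open mapping theorem.

Fix $\chi\in C_c^\infty(M)$ equal to $1$ near $K_1$. Put $K_2=\supp\chi$ and $M_R=\{\dist(\cdot,K_2)>R\}$.

\begin{lem}\label{bounds}
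\begin{enumerate}
\item[(1)] If $(A_j)$ holds, then $\|G\alpha\|\le\lambda^{-1}\|\iota_X\alpha\|$ for $(j+1)$-forms.
\item[(2)] If $(A_j)$ holds and $\alpha\in\cW^j+\Omega^j_c(M)$, then
\[\|P\alpha\|\le C\|P\alpha\|_{K_2},\qquad\|P\alpha\|_{M_R}\le Ce^{-\lambda R}\|P\alpha\|_{K_2}.\]
\item[(3)] If $(A_{j-1})$ holds, then $\|P\alpha\|_{K_2}\le C\|\alpha\|$ for $j$-forms.
\end{enumerate}
The same $C$ works when $(F,\lambda)$ is replaced by $(F+Tf,\lambda+T\epsilon)$ with $T\ge0$.
\end{lem}

\begin{proof}
Part (1) follows from Lemma \ref{decay} and Minkowski's inequality. For (2), let $\beta=P\alpha$. The form $(1-\chi)\beta$ vanishes on $K\cup U_c$, and its Lie derivative is $-(X\chi)\beta$. Therefore
\[(1-\chi)\beta=-\int_0^{\sigma}\phi_t^*\big((X\chi)\beta\big)\,dt.\]
On $M_R$ only times $t\ge R$ contribute. Now apply Lemma \ref{decay}.

For (3), note that $d\mu_t$ is uniformly bounded on $K_2$ and vanishes for $t\ge\sigma$. So Lemma \ref{decay} controls the term containing $d\mu_t$. The other terms involve only bounded times. The last assertion holds because $\lambda$ increases and $f\circ\phi_t\le f$.
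\end{proof}

\subsection{Cohomology and essential spectrum}

\begin{prop}\label{coh}
If $(A_{k-1})$ and $(A_k)$ hold, then the image of $d_F$ in degree $k$ is closed and $H^k_{(2)}(M,d_F)\cong H^k(M,U_c)$.
\end{prop}

\begin{proof}
By Lemma \ref{bounds}, the integral formulas define bounded operators on $L^2_F$, namely $G$ in degrees $k,k+1$ and $P$ in degree $k$. Also $P$ maps $\cW^{k-1}$ and $\cW^k$ into $L^2_F$. Let $Z$ be the space of closed $k$-forms in $L^2_F$. Since $\Omega_c(M)$ is a core, \eqref{hom} gives $\alpha=P\alpha+dG\alpha$ for $\alpha\in Z$. We obtain a continuous map
\[\Phi:Z\to H^k(\cW),\qquad\alpha\mapsto[P\alpha].\]
It is onto, because a closed $\beta\in\cW^k$ has $P\beta\in Z$ and $[PP\beta]=[\beta]$. It vanishes on $d\Omega_c^{k-1}(M)$, hence on the closure of the image of $d$. Conversely, if $P\alpha=d\gamma$ with $\gamma\in\cW^{k-1}$, then
\begin{equation}\label{prim}
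\alpha=d\,(G\alpha+GP\alpha+P\gamma),
\end{equation}
and this primitive lies in $L^2_F$. So $\ker\Phi$ equals both the image of $d$ and its closure.
\end{proof}

\begin{prop}\label{gap}
If all the $(A_j)$ hold and $d^*$ is the adjoint of $d$ in $L^2_F$, then
\[\|(d+d^*)\alpha\|\ge\lambda(1-Ce^{-\lambda R})\|\alpha\|\qquad\text{for }\alpha\in\Omega_c(M_R).\]
In particular $\Sigma(F)\ge\lambda^2$.
\end{prop}

\begin{proof}
Let $\alpha'$ be the orthogonal projection of $\alpha$ to $\ker\iota_X$, so that $\|\alpha\|^2=\|\iota_X\alpha\|^2+\|\alpha'\|^2$. Since $\iota_XG=0$, \eqref{hom} gives
\begin{align*}
\|\alpha\|^2&=\la G\alpha,d^*\alpha\ra+\la Gd\alpha,\alpha'\ra+\la P\alpha,\alpha\ra\\
&\le\lambda^{-1}\big(\|\iota_X\alpha\|\|d^*\alpha\|+\|d\alpha\|\|\alpha'\|\big)+Ce^{-\lambda R}\|\alpha\|^2.
\end{align*}
Apply the Cauchy--Schwarz inequality and Persson's formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
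Take $X=\nabla f/q$ and $F=Tf$. The $\kappa_i$ are then the principal curvatures of the level sets. Let $0<\epsilon<\epsilon_f$ and $\tau_f<\tau<T$. For large $K$, all the $(A_j)$ hold with $\lambda=(T-\tau)\epsilon$. Apply Propositions \ref{coh} and \ref{gap}, and let $\epsilon\to\epsilon_f$, $\tau\to\tau_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduced}]
Fix a degree $k$. Multiplication by $e^{Tf}$ identifies the $k$-forms in $\ker\Box_{Tf}$ with the closed $k$-forms in $L^2_{Tf}$ orthogonal to $d\Omega_c^{k-1}(M)$. This space depends only on the inner product on $k$-forms. That inner product is unchanged if $(g,Tf)$ is replaced by
\[\tilde g=q^2g,\qquad F=Tf+(\tfrac n2-k)\log q.\]
By Proposition \ref{coh}, it suffices to check $(A_{k-1})$ and $(A_k)$ for $\tilde g$, $F$ and $X=\nabla f/q^2$.

Near infinity, let $h_0$ be the value of the quadratic form $q^{-2}\nabla^2f$ on the $g$-unit normal to the level set. Let $h_1,\dots,h_{n-1}$ be its eigenvalues on the level set. Then $Xf=1$, $X\log q=h_0$ and $\kappa_i=h_i+h_0$. The left side of $(A_j)$ is
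\[T+\big(j-k+\tfrac12\big)h_0+\tfrac12\sum_{i\in I}h_i-\tfrac12\sum_{i\notin I,\ i\ge1}h_i.\]
For $j=k-1$ and $j=k$, its lower limit at infinity is at least $T-nc_f/2>0$.
\end{proof}

When $\tau_f=\infty$ we can still force the conditions $(A_j)$ by changing the weight. This gives a comparison complex for the next section.

\begin{prop}\label{model}
Let $\epsilon_f>0$. There are a smooth function $F_0$, a compact set $K'$ and constants $a,C>0$ such that, for $T\ge1$ and $F=F_0+Tf$, we have $\ker\Box_F\cong H^*(M,U_c)$ and
\begin{equation}\label{two}
\Box_F\ge a^2T^2\ \text{ on }\Omega_c(M\setminus K'),\qquad\Box_F\ge e^{-2CT}\ \text{ on }(\ker\Box_F)^\perp.
\end{equation}
\end{prop}

\begin{proof}
Take $X=\nabla f/q$ and a smooth $h$ with $h\ge1+\frac12\sum|\kappa_i|$ outside $K$. Write $h=h_1+h_2$, with $h_1=0$ on $U_{c+1}$ and $\supp h_2\subset U_c$, and set
\[F_0=\int_0^\infty(\mu_t\,h_1\circ\phi_t-h_2\circ\phi_{-t})\,dt.\]
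Locally the integral is over a bounded interval, and $XF_0=h$ outside $K_1$. Replace $K$ by $K_1$ and choose $V,c,\chi$ anew. Then $F_0+Tf$ satisfies all the $(A_j)$ with $\lambda=1+T\epsilon$. Propositions \ref{coh} and \ref{gap}, with the uniformity in Lemma \ref{bounds}, give all claims but the last.

By the open mapping theorem there is a compact set $Q$ such that, in unweighted norms,
\[\inf\{\|P\gamma\|_{L^2(K_2)}:\gamma\in\cW^*,\ d\gamma=\beta\}\le C\|\beta\|_{L^2(Q)}\qquad(\beta\in d\cW^*).\]
On $K_2\cup Q$, weighted and unweighted norms differ by a factor $e^{O(T)}$. By \eqref{prim} and Lemma \ref{bounds}, every $\alpha$ in the image of $d$ in $L^2_F$ has a primitive of norm at most $e^{CT}\|\alpha\|$, for a larger $C$. This is the last claim.
\end{proof}

\section{Landau--Ginzburg models}\label{slg}

From now on norms are unweighted. Let $M$ be K\"ahler of complex dimension $m$, let $W$ be holomorphic and $f=W+\bar W$. On complex valued forms put
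\[D_W=\bar\partial+dW\wedge,\qquad S_W=D_W+D_W^*.\]
The twisted K\"ahler identities \cite[\S2.3]{LW} imply that $\Box_f=2S_W^2$, and that this operator commutes with the Lefschetz operator $L$ and with $L^*$. The standard facts of \S1.2 hold for $D_W$ as well. Let $J_T$ be multiplication by $T^p$ on forms of holomorphic degree $p$. Then
\begin{equation}\label{scale}
D_{TW}=J_TD_WJ_T^{-1}.
\end{equation}
For real $\chi$ the commutator $[S_W,\chi]$ is skew-adjoint, with pointwise norm at most $|d\chi|$. Hence, if $\sum\chi_i^2=1$, we have the localization inequality
\begin{equation}\label{ims}
\sum\|S_W\chi_iu\|^2\le\|S_Wu\|^2+\sup\Big(\sum|d\chi_i|^2\Big)\|u\|^2.
\end{equation}

\subsection{Two lemmas}
For an open set $U\subset\C^m$ put
\[\lambda(W,U)=\inf\{\|S_Wu\|:u\in\Omega_c(U),\ \|u\|=1\},\]
and write $B_r=B(0,r)$.

\begin{lem}\label{transfer}
Let $W$ be holomorphic on $B_{2r}$, and write $D=D_W$, $\lambda=\lambda(W,B_{2r})$.
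\begin{enumerate}
\item[(1)] For $u,v\in\Omega_c(B_r)$,
\[\lambda|\la u,v\ra|\le\|Du\|\|v\|+\|u\|\|D^*v\|+2r^{-1}\|u\|\|v\|.\]
\item[(2)] Let $\la u,v\ra'=\la u,\mathsf Bv\ra$, where $\mathsf B$ is a smooth, degree preserving, positive endomorphism with eigenvalues in $[b_1^2,b_2^2]$. Define $\lambda'$ using this inner product and the corresponding adjoint of $D$. Then
\[\lambda\le2(b_2/b_1)\big(\lambda'(W,B_r)+r^{-1}\big).\]
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\lambda>0$. Write $S=S_W$ and solve the Dirichlet problem $S^2\phi=u$ on $B_{2r}$, in the form closure of $\Omega_c(B_{2r})$. The solution is smooth, and $\|D\phi\|^2+\|D^*\phi\|^2\le\|u\|^2/\lambda^2$. The form $\psi=D\phi$ satisfies $S^2\psi=Du$. Take $\chi\in C_c^\infty(B_{2r})$ equal to $1$ on $B_r$, with $0\le\chi\le1$ and $|d\chi|\le2/r$. Then
\[\|S\chi\psi\|^2=\operatorname{Re}\la Du,\chi^2\psi\ra+\|[S,\chi]\psi\|^2\le\frac{\|Du\|\,\|S\chi\psi\|}\lambda+\frac{4\|u\|^2}{r^2\lambda^2}.\]
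So $\lambda\|S\chi\psi\|\le\|Du\|+2\|u\|/r$. As $S\chi\psi=D^*D\phi$ on $B_r$, we have $\la u,v\ra=\la D^*\phi,D^*v\ra+\la S\chi\psi,v\ra$. This proves (1).

The new adjoint of $D$ is $D^{*\prime}=\mathsf B^{-1}D^*\mathsf B$. Taking $v=\mathsf Bu$ in (1) gives
\[\lambda\|u\|'\le(b_2/b_1)\big(\|Du\|'+\|D^{*\prime}u\|'+2r^{-1}\|u\|'\big),\]
which implies (2).
\end{proof}

The second lemma is an elementary form of Agmon's estimate \cite{Ag}.

\begin{lem}\label{agmon}
Let $Q$ be $d_F+\delta_F$ or $S_W$. Suppose $\|Qu\|\ge\lambda\|u\|$ on $\Omega_c(M\setminus K)$, with $\lambda>0$, and put $\rho=\max(0,\dist(\cdot,K)-2)$. Then $\|e^{\lambda\rho/2}h\|\le(1+2/\lambda)\|h\|$ for $h\in\ker Q$.
\end{lem}

\begin{proof}
Let $\vartheta$ be a $1$-Lipschitz cutoff, equal to $0$ within distance $1$ of $K$ and to $1$ beyond distance $2$. For $\varphi=\frac\lambda2\min(\rho,R)$,
\[\lambda\|e^\varphi\vartheta h\|\le\|Q(e^\varphi\vartheta h)\|\le\tfrac\lambda2\|e^\varphi\vartheta h\|+\|h\|.\]
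Let $R\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(b)}
By \eqref{scale}, the Hilbert complexes of the $D_{TW}$, $T>0$, are isomorphic. Hence the Fredholm property and the dimensions of the kernel in each degree do not depend on $T$. Neither does discreteness of the spectrum, which for a Fredholm complex means that the inverse of $D$, from its image to $L^2/\ker D$, is compact. If $\tau_f<\infty$, the result therefore follows from (a). So assume that $M$ has bounded geometry.

\emph{Step 1: a gap at infinity.} Every point of $M$ is the center of a holomorphic chart of a fixed radius, in which $g$ is uniformly equivalent to the Euclidean metric \cite{TY,WY}. For small $r$ there is a partition $\sum\chi_i^2=1$, subordinate to balls of radius $r$, with $\sum|d\chi_i|^2\le C_1^2r^{-2}$, where $C_1$ depends only on $M$.

Suppose $|\nabla f|\ge\epsilon$ outside a compact set $K$. Apply Theorem \ref{local} with large $A$ in these charts, and then Lemma \ref{transfer}(2). We get $C_2$, depending only on $M$, such that if $r=C_2/(T\epsilon)$ is small enough then
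\[\|S_{TW}u\|\ge(C_1+1)r^{-1}\|u\|\]
for $u$ supported in a ball of radius $r$ centered at distance at least $1$ from $K$. By \eqref{ims} there is $T_1$, depending only on $M$, such that
\begin{equation}\label{inf}
\|S_{TW}u\|\ge C_2^{-1}T\epsilon\,\|u\|\qquad\text{if }T\epsilon\ge T_1\text{ and }\dist(\supp u,K)\ge2.
\end{equation}
So $\Box_{Tf}$ is Fredholm for large $T$, hence for all $T>0$. If $\epsilon_f=\infty$, letting $\epsilon\to\infty$ gives $\Sigma(Tf)=\infty$.

\emph{Step 2: the dimension of the kernel.} By \eqref{scale}, for $T\ge1$ the nonzero spectrum of $|S_{TW}|$ is bounded below by a constant times $T^{-m}$. Thus \eqref{two} holds for large $T$ both for $Tf$ and for the weight $F_0+Tf$ of Proposition \ref{model}, with common $K',a,C$. Let $F,F'$ be these two weights, in either order. It suffices to inject $\ker\Box_F$ into $\ker\Box_{F'}$, preserving degrees, for large $T$.

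Fix $R$ with $a(R-2)/2>C$, and $\chi\in C_c^\infty(M)$ equal to $1$ on the $R$-neighborhood of $K'$. For $h\in\ker\Box_F$ of norm one, put
\[u=e^{F-F'}\chi h,\qquad v=e^{F'-F}\chi h.\]
The function $F-F'=\pm F_0$ does not depend on $T$. Hence Lemma \ref{agmon} gives, uniformly in $h$ as $T\to\infty$,
\[\|u\|+\|v\|=O(1),\qquad\|d_{F'}u\|+\|\delta_{F'}v\|=o(e^{-CT}),\qquad\la u,v\ra\to1.\]
If $u$ were orthogonal to $\ker\Box_{F'}$, its Hodge decomposition and \eqref{two} would give
\[|\la u,v\ra|\le e^{CT}\big(\|d_{F'}u\|\|v\|+\|u\|\|\delta_{F'}v\|\big)=o(1).\]
So the map sending $h$ to the harmonic part of $u$ is injective for large $T$. \qed

\subsection{Proof of Theorem \ref{flat}}
On $\C^m$, dilation removes the restriction $T\epsilon\ge T_1$ in \eqref{inf}, at the cost of a larger compact set. This proves the lower bound.

For the upper bound we may take $T=1$. Let $0<s<s'$ with $2s'^2<\Sigma(f)$. Since $|\nabla f|^2=2|dW|^2$, it suffices to show that $\{|dW|\le s\}$ is bounded. By Persson's formula, $\|S_Wu\|\ge s'\|u\|$ for $u$ supported outside some compact set $K$.

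Suppose $|dW(\zeta)|\le s$. Subtract a linear function from $W$ so that $\zeta$ becomes a critical point, and let $D,S$ be the resulting operators. Then $\|S-S_W\|\le s$, so $\|Su\|\ge(s'-s)\|u\|$ outside $K$. Thus $S$ is Fredholm, and Lemma \ref{agmon} applies with constants independent of $\zeta$. Let $\Pi$ be the orthogonal projection to $\ker S$.

We claim that for small $\delta>0$, every smooth $D$-closed form $u\in e^{\delta\rho}L^2$ is $\Pi u+D\phi$ with $\phi$ smooth. The operator $S+\Pi$ is invertible. By the exponential decay of $\ker S$, its conjugate $e^{-\delta\rho}(S+\Pi)e^{\delta\rho}$ differs from it by a bounded operator whose norm tends to $0$ with $\delta$. So $(S+\Pi)\phi=u$ has a unique solution in $e^{\delta\rho}L^2$. It is smooth by ellipticity, and $\gamma=D^*\phi$ lies in $e^{\delta\rho}L^2$. Integration by parts gives $\Pi\phi=\Pi u$ and $\Pi\gamma=0$. From $u=D\phi+\gamma+\Pi u$ we get $D\gamma=0$, and also $D^*\gamma=0$. So $(S+\Pi)\gamma=0$, and $\gamma=0$ by uniqueness. This proves the claim.

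For a smooth form $u$, let $\ell(u)$ be its coefficient of $dz_1\wedge\dots\wedge dz_m$ at $\zeta$. As $\zeta$ is critical, $\ell\circ D=0$. Applying the claim to $dz_1\wedge\dots\wedge dz_m$ shows that $\ell$ is nonzero on $\ker S$. Applying it to $z_jh$ with $h\in\ker S$ gives $\ell(\Pi z_jh)=\zeta_j\ell(h)$. So $\zeta_j$ is an eigenvalue of $\Pi z_j\Pi$. By Lemma \ref{agmon}, the norm of this operator is bounded independently of $\zeta$. \qed

\section{Counterexamples}\label{sex}

\subsection{The thresholds}
On hyperbolic $n$-space, $n\ge2$, let $f=\log\cosh r$, where $r$ is the distance to a point. This is a well tame Morse function with
\[\epsilon_f=c_f=1,\qquad\tau_f=\tfrac{n-1}2,\qquad U_c=\emptyset.\]
The function $e^{-Tf}$ is in $L^2$ only when $T>(n-1)/2$. So the isomorphism of Theorem \ref{main} fails in degree $0$ for every $T\le\tau_f$. On functions, $\Box_{Tf}$ is the Laplacian plus a potential tending to $T^2-(n-1)T$. Its essential spectrum therefore begins at $(T-\frac{n-1}2)^2$, and the bound in (a) is attained.

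On $\R^n$ let $f=\frac12\log(1+|x|^2)$. Then $c_f=1$ and $U_c=\emptyset$, while $e^{-Tf}\in L^2$ only when $T>n/2$. So the conclusion of Theorem \ref{reduced} fails for every $T\le nc_f/2$.

\subsection{Real functions with proper gradient}
Let $\theta$ be smooth and even, nondecreasing on $[0,\infty)$, zero on $[0,1]$ and one on $[2,\infty)$. On $\R^2$ put $\delta=e^{-x^4}$ and
\[f=x^3+Ax+y^2+(1+x^2)\sqrt{y^2+\delta^2}+x^4\sin^2(\pi x)\,\theta(y/\delta).\]
For a large constant $A$ we have $\partial_xf\ge3x^2+1$ where $|y|\le\delta$. Where $|y|\ge\delta$, all terms of $\partial_yf$ have the sign of $y$, so $|\partial_yf|\ge2|y|+(1+x^2)/\sqrt2$. Thus $f$ has no critical points, $\epsilon_f=\infty$, and $H^*(\R^2,U_c)=0$.

Fix $T>0$ and $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$. For large integers $j$ let $u_j=\chi(x-j)e^{-Tf}$. Integrating over $|x-j|\le j^{-2}$, $|y|\le1$ gives $\|u_j\|\ge e^{-Cj^3}$. On the support of $\chi'(x-j)$ we have $f\ge0$, and $f\ge y^2+x^4/2$ unless $|y|\le2\delta$. So $\|d_{Tf}u_j\|\le Ce^{-j^4/C}$. It follows that $\Sigma(Tf)=0$, and $H^*_{(2)}(\R^2,d_{Tf})$ is infinite dimensional for every $T>0$.

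\section{The local estimate}\label{sloc}

We now prove Theorem \ref{local}. We first show that an abstract system with Lefschetz symmetry cannot keep a uniform gap under all quadratic perturbations. A limiting argument turns this into a statement about $W$, which we then iterate using \eqref{scale}.

\subsection{Lefschetz modules}
A \emph{Lefschetz module of rank $m$} is a Hilbert space with a finite orthogonal grading $E=\bigoplus_kE^k$, together with bounded operators $\xi_1,\eta_1,\dots,\xi_m,\eta_m$ of degree one. These must anticommute and have square zero, and $L=\sum\xi_j\eta_j$ must satisfy
\begin{equation}\label{lef}
[L,L^*]=k\ \text{ on }E^k,\qquad[L^*,\xi_j]=\eta_j^*,\qquad[L^*,\eta_j]=-\xi_j^*.
\end{equation}
The basic example is the space of $L^2$ forms on $\C^m$, graded by degree minus $m$, with $\xi_j=dx_j\wedge$ and $\eta_j=dy_j\wedge$.

\begin{lem}\label{compress}
Let $B\subset Z$ be closed graded subspaces of a Lefschetz module, invariant under all $\xi_j,\eta_j$. Suppose $Z\ominus B$ is invariant under $L$ and $L^*$. Then the compressions of the $\xi_j,\eta_j$ make $Z\ominus B$ a Lefschetz module.
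\end{lem}

\begin{proof}
The compressions are the induced operators on $Z/B$, so compression respects products of the $\xi_j,\eta_j$. The relations \eqref{lef} survive because the orthogonal projection commutes with $L$ and $L^*$.
\end{proof}

A \emph{differential} on $E$ is a pair of operators $D:\cE\to E$ and $D^\dagger:\cE^\dagger\to E$, of degrees $1$ and $-1$, defined on dense graded subspaces, with $\la Du,v\ra=\la u,D^\dagger v\ra$. We require that the $\xi_j,\eta_j$ preserve $\cE$ and anticommute with $D$, and that their adjoints preserve $\cE^\dagger$ and anticommute with $D^\dagger$.

Let $\cS$ be the Schwartz space of $\C$, with coordinate $w$ and the $L^2$ inner product. Put $b=w+\partial_{\bar w}$, $a=i(w-\partial_{\bar w})$ and $e_0=e^{-|w|^2}$. Then
\begin{equation}\label{osc}
be_0=a^*e_0=0,\qquad b(\bar we_0)=a^*(iwe_0)=e_0.
\end{equation}
Let $a_j,b_j$ act on the $j$-th factor of the algebraic tensor product $\cS_m=\cS^{\otimes m}$. For $t\in(0,\infty)^m$ set
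\[Q_t=\sum_jt_j(\xi_j\otimes b_j+\eta_j\otimes a_j),\qquad D_t=D+Q_t,\qquad D_t^\dagger=D^\dagger+Q_t^*.\]
In the basic example, $Q_t=\sum t_j(d\bar z_j\wedge\partial_{\bar w_j}+w_j\,dz_j\wedge)$.

\begin{prop}\label{liouville}
Let $E$ be a Lefschetz module with a differential. Suppose that
\begin{equation}\label{acyc}
|\la u,v\ra|\le\|D_tu\|\|v\|+\|u\|\|D_t^\dagger v\|
\end{equation}
for all $t\in(0,\infty)^m$, $u\in\cE\otimes\cS_m$ and $v\in\cE^\dagger\otimes\cS_m$. Then $E=0$.
\end{prop}

\begin{proof}
We use induction on $m$. If $m=0$ then $L=0$, so $E=E^0$ by \eqref{lef}. Then $D$ and $D^\dagger$ vanish for degree reasons, and \eqref{acyc} gives $E=0$. Now let $m\ge1$ and write $\xi=\xi_m$, $\eta=\eta_m$.

\emph{Step 1: a module of rank $m-1$.} Commuting $L^*$ with the relations $\xi^2=0$ and $\xi\eta+\eta\xi=0$ gives
\[\xi\eta^*+\eta^*\xi=0,\qquad\xi\xi^*+\xi^*\xi=\eta\eta^*+\eta^*\eta=:\Xi.\]
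The operator $\Xi$ commutes with $\xi,\eta,\xi^*,\eta^*$, and its kernel is their common kernel. On $(\ker\Xi)^\perp$, the operators $\hat\xi=\xi\,\Xi^{-1/2}$ and $\hat\eta=\eta\,\Xi^{-1/2}$ extend boundedly and satisfy the canonical anticommutation relations. With $Y=\ker\hat\xi^*\cap\ker\hat\eta^*$, we get the orthogonal decomposition
\[(\ker\Xi)^\perp=Y\oplus\hat\xi Y\oplus\hat\eta Y\oplus\hat\xi\hat\eta Y.\]
Put $E'=\hat\eta Y=(\ker\Xi)^\perp\cap\ker\eta\cap\ker\xi^*$, and let $\pi$ be the orthogonal projection to $E'$. Then
\begin{equation}\label{split}
\overline{\eta E}=E'\oplus\overline{\xi\eta E},\qquad\overline{\xi^*E}=E'\oplus\overline{\eta^*\xi^*E},\qquad\xi\eta E\perp\eta^*\xi^*E.
\end{equation}

We have $[L,\eta]=[L^*,\xi^*]=0$, $[L,\xi^*]=-\eta$ and $[L^*,\eta]=-\xi^*$. So $\ker\eta\cap\ker\xi^*$ is invariant under $L$ and $L^*$. The same holds for $\ker\xi\cap\ker\eta^*$, hence for $\ker\Xi$ and for $E'$. By Lemma \ref{compress} and \eqref{split}, $E'$ is a Lefschetz module. The compressions of $\xi$ and $\eta$ vanish, so we may regard it as having rank $m-1$.

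For $u\in\eta\cE$ and $v\in\xi^*\cE^\dagger$ we have $Du\in\eta E$ and $D^\dagger v\in\xi^*E$. By \eqref{split},
\[\la u,v\ra=\la\pi u,\pi v\ra,\qquad\la\pi Du,\pi v\ra=\la\pi u,\pi D^\dagger v\ra.\]
The spaces $\pi\eta\cE$ and $\pi\xi^*\cE^\dagger$ are dense in $E'$. Hence $D'\pi u=\pi Du$ and $D'^\dagger\pi v=\pi D^\dagger v$ are well defined, and they form a differential on $E'$.

\emph{Step 2: $E'$ satisfies \eqref{acyc}.} Fix $t\in(0,\infty)^{m-1}$. Let $u,v,y,y'$ lie in the tensor products of $\cS_{m-1}$ with $\eta\cE$, $\xi^*\cE^\dagger$, $\cE$, $\cE^\dagger$ respectively. Put
\[u_s=u\otimes e_0-s^{-1}\eta y\otimes\bar we_0,\qquad v_s=v\otimes e_0-s^{-1}\xi^*y'\otimes iwe_0.\]
By \eqref{osc}, as $s\to\infty$,
\[D_{(t,s)}u_s\to(D_tu-\xi\eta y)\otimes e_0,\qquad D^\dagger_{(t,s)}v_s\to(D_t^\dagger v-\eta^*\xi^*y')\otimes e_0.\]
Apply \eqref{acyc} to $u_s,v_s$, let $s\to\infty$, and take the infimum over $y,y'$. By \eqref{split},
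\[|\la\pi u,\pi v\ra|\le\|D'_t\pi u\|\|v\|+\|u\|\|D'^\dagger_t\pi v\|.\]
Adding an element of $\xi\eta\cE\otimes\cS_{m-1}$ to $u$ does not change $\pi u$, and can bring $\|u\|$ arbitrarily close to $\|\pi u\|$. The same applies to $v$ with $\eta^*\xi^*\cE^\dagger$. This proves \eqref{acyc} for $E'$.

By induction $E'=0$. So $Y=0$ and $\xi=\eta=0$. Then $E$ itself is a module of rank $m-1$ satisfying \eqref{acyc}, and $E=0$.
\end{proof}

\subsection{Lowering the energy by a quadratic perturbation}

\begin{prop}\label{lower}
For every $m$ and $A$ there is $N\ge1$ with the following property. If $W$ is a polynomial on $\C^m$ with $\lambda(W,B_1)\le A$, then $\lambda(W+p,B_N)\le1$ for some polynomial $p$ of degree at most two whose coefficients have modulus at most $N$.
\end{prop}

\begin{proof}
Suppose not. Taking $N=\nu^3$ for integers $\nu\ge2$, we get polynomials $W_\nu$ such that
\begin{equation}\label{contra}
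\lambda(W_\nu,B_1)\le A,\qquad\lambda(W_\nu+p,B_{4\nu})\ge1
\end{equation}
for all $p$ of degree at most two with coefficients bounded by $\nu^3$. Write $D_\nu,S_\nu$ for the closed operators on $\C^m$ attached to $W_\nu$. We shall construct a module that contradicts Proposition \ref{liouville}.

\emph{Step 1: the space of finite energy limits.} Fix a nonprincipal ultrafilter, and take all limits in $\nu$ along it. Let $\chi_\nu(z)=\chi(z/\nu)$, where $\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$. Let $\cH$ be the space of bounded sequences $(u_\nu)$ of $L^2$ forms with $\lim\|(1-\chi_\nu)u_\nu\|=0$, modulo null sequences, with inner product $\lim\la u_\nu,v_\nu\ra$. It is a closed subspace of the Hilbert space ultraproduct, and a Lefschetz module.

For fixed $s>0$, the resolvents $(1\pm i\sqrt s\,S_\nu)^{-1}$ have commutators with $\chi_\nu$ of norm $O(1/\nu)$. So they act on $\cH$, as do their homogeneous components. In particular we obtain operators
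\[R_s=[(1+sS_\nu^2)^{-1}],\qquad G_s=[sD_\nu^*(1+sS_\nu^2)^{-1}],\qquad\|G_s\|\le\sqrt s.\]
Let $E$ be the closure of the range of $R_1$, and $\pi$ the orthogonal projection to $E$. Since $R_s=R_1(s+(1-s)R_1)^{-1}$, the spectral theorem shows that $R_s\to\pi$ strongly as $s\to0$. By the K\"ahler identities, $\pi$ commutes with $L$, $L^*$ and the grading.

By \eqref{contra} there are unit vectors $u_\nu\in\Omega_c(B_1)$ with $\|S_\nu u_\nu\|\le A+1$. Jensen's inequality gives $\la R_1[u_\nu],[u_\nu]\ra\ge(1+(A+1)^2)^{-1}$. Thus $E\ne0$.

\emph{Step 2: the differential.} Let $\Gamma$ be the closure of the set of pairs $([u_\nu],[D_\nu u_\nu])$ that lie in $\cH\oplus\cH$, with $u_\nu$ in the domain of $D_\nu$. After multiplying by $\chi_\nu$ and approximating, we may always take $u_\nu\in\Omega_c(B_{2\nu})$. Define $\Gamma^\dagger$ in the same way from $D_\nu^*$. Then
\begin{equation}\label{adj}
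\la\dot u,v\ra=\la u,\dot v\ra\qquad\text{for }(u,\dot u)\in\Gamma,\ (v,\dot v)\in\Gamma^\dagger.
\end{equation}
If $(u,\dot u)\in\Gamma$, then $(\dot u,0)$, $(\xi_ju,-\xi_j\dot u)$ and $(\eta_ju,-\eta_j\dot u)$ are in $\Gamma$.

Let $Z$ be the closure of the first projection of $\Gamma$, and let $B=\{\dot u:(0,\dot u)\in\Gamma\}$. Then $B\subset Z$, and both are invariant under the $\xi_j,\eta_j$. The range of $R_1$ lies in the first projections of both $\Gamma$ and $\Gamma^\dagger$. So $E\subset Z$, and $B\perp E$ by \eqref{adj}.

For $(u,\dot u)\in\Gamma$, the identity $S_\nu^2=D_\nu D_\nu^*+D_\nu^*D_\nu$ gives
\[\big(G_su,\ (1-R_s)u-G_s\dot u\big)\in\Gamma.\]
Letting $s\to0$, we find $(1-\pi)u\in B$. Hence $Z=E\oplus B$, and $E$ is a Lefschetz module by Lemma \ref{compress}.

Since $B\oplus B\subset\Gamma\subset Z\oplus Z$, the relation $(u,\dot u)\in\Gamma$ implies $(\pi u,\pi\dot u)\in\Gamma$. Therefore $\Gamma\cap(E\oplus E)$ is the graph of an operator $D$ with dense domain $\cE$. The compressed $\xi_j,\eta_j$ preserve $\cE$ and anticommute with $D$. The same argument for $\Gamma^\dagger$ gives $D^\dagger$. By \eqref{adj}, the pair is a differential on $E$.

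\emph{Step 3: the inequality \eqref{acyc}.} Fix $t$. Take finitely many $(u_i,\dot u_i)\in\Gamma$, $(v_i,\dot v_i)\in\Gamma^\dagger$ and $\sigma_i\in\cS_m$. Put $u=\sum u_i\otimes\sigma_i$, and define $\dot u,v,\dot v$ likewise. We claim that in $\cH\otimes\cS_m$
\begin{equation}\label{pre}
|\la u,v\ra|\le\|\dot u+Q_tu\|\|v\|+\|u\|\|\dot v+Q_t^*v\|.
\end{equation}
By continuity, we may assume that the $\sigma_i$ have compact support and that the pairs come from sequences $u_{i,\nu},v_{i,\nu}\in\Omega_c(B_{2\nu})$. For $\zeta\in\C^m$ substitute $w_j=t_j(z_j-\zeta_j)$, and put
\[u_{\nu,\zeta}(z)=\sum_iu_{i,\nu}(z)\,\sigma_i(w),\qquad p_\zeta(z)=\tfrac12\sum_jw_j^2.\]
Define $v_{\nu,\zeta}$ likewise. This substitution is a constant multiple of a unitary map from forms depending on $(z,w)$ to forms depending on $(z,\zeta)$. It carries $D_\nu+Q_t$ to $D_{W_\nu+p_\zeta}$, and likewise for the adjoints.

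For large $\nu$, the forms $u_{\nu,\zeta}$ and $v_{\nu,\zeta}$ vanish unless $|\zeta|\le3\nu$, and then the coefficients of $p_\zeta$ are at most $\nu^3$. So \eqref{contra} and Lemma \ref{transfer}(1) apply to them with $r=2\nu$. Integrate the resulting inequality over $\zeta$, use Cauchy--Schwarz, and let $\nu\to\infty$. This gives \eqref{pre}.

Now let $u\in\cE\otimes\cS_m$, with $\dot u=Du$. Then $\dot u+Q_tu$ lies in $Z\otimes\cS_m$, and its projection to $E\otimes\cS_m$ is $D_tu$. By including pairs from $0\oplus B\subset\Gamma$, we may change $\dot u$ by any element of $B\otimes\cS_m$ without changing $u$. So $\|\dot u+Q_tu\|$ may be replaced by $\|D_tu\|$ in \eqref{pre}. The same holds for $v$. Thus $E\neq0$ satisfies \eqref{acyc}, contradicting Proposition \ref{liouville}.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
By translation and dilation we may take $z_0=0$ and $r=1$. We may also increase $A$. We show that there is $C_0=C_0(m,A)$ such that, for every polynomial $W$,
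\begin{equation}\label{goal}
\lambda(W,B_1)\le A\quad\Longrightarrow\quad\min_{|z|\le C_0}|dW(z)|\le C_0.
\end{equation}
Applied to the Taylor polynomials of $W$, this gives the theorem with $C=C_0+2$.

Suppose $\lambda(W,B_1)\le A$, and let $N,p$ be as in Proposition \ref{lower}. By \eqref{scale}, $D_{W+p}$ is unitarily equivalent to $D_{2(W+p)}$ with the norm $\|J_2^{-1}u\|$. So Lemma \ref{transfer}(2) gives
\[\lambda(2(W+p),B_{2N})\le2^{m+1}(1+N^{-1})\le2^{m+2}.\]
Apply \eqref{ims} with a fixed periodic partition subordinate to balls of radius $4/5$. We find $z'$ with $|z'|\le3N$ and
\[\lambda\big(2(W+p),B(z',4/5)\big)\le A_0.\]
Here $A_0$ depends only on $m$, so we may assume from the start that $A\ge A_0$.

We can therefore rescale and repeat. Put $r_j=(4/5)^j$, $W_0=W$ and $\zeta_0=0$. We obtain points $\zeta_j$ and polynomials $W_j$ with
\begin{equation}\label{iter}
r_j\,\lambda\big(2^jW_j,B(\zeta_j,r_j)\big)\le A,
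\end{equation}
\[|\zeta_{j+1}-\zeta_j|\le3Nr_j,\qquad W_{j+1}(z)=W_j(z)+2^{-j}p_j\Big(\frac{z-\zeta_j}{r_j}\Big),\]
where each $p_j$ has degree at most two and coefficients bounded by $N$. The $\zeta_j$ converge to a point $\zeta$ with $|\zeta|\le15N$. The coefficients of $W_{j+1}-W_j$ are at most a constant times
\[2^{-j}r_j^{-2}=(25/32)^j.\]
So $W_j$ converges to $W+p_\infty$, where $p_\infty$ has degree at most two and coefficients bounded in terms of $m$ and $N$.

Suppose $d(W+p_\infty)(\zeta)\ne0$. Then for large $j$, on $B(\zeta_j,r_j)$, the gradient of $W_j$ is bounded away from zero and its Hessian is bounded. Witten's formula and the nonnegativity of the Hodge Laplacian give $\Box_F\ge|\nabla F|^2-2m|\nabla^2F|$ for every $F$. Hence $\lambda(2^jW_j,B(\zeta_j,r_j))$ is at least a positive constant times $2^j$. This contradicts \eqref{iter}, since $2^jr_j\to\infty$. Therefore $dW(\zeta)=-dp_\infty(\zeta)$, which proves \eqref{goal}. \qed

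\begin{thebibliography}{99}
\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.
\bibitem{AS} Z. M. Ahmed and D. W. Stroock, A Hodge theory for some non-compact manifolds, J. Differential Geom. 54 (2000).
\bibitem{Br} S. A. Broughton, Milnor numbers and the topology of polynomial hypersurfaces, Invent. Math. 92 (1988).
\bibitem{BL} J. Br\"uning and M. Lesch, Hilbert complexes, J. Funct. Anal. 108 (1992).
\bibitem{Ch} P. R. Chernoff, Essential self-adjointness of powers of generators of hyperbolic equations, J. Funct. Anal. 12 (1973).
\bibitem{DY} X. Dai and J. Yan, Witten deformation for noncompact manifolds with bounded geometry, arXiv:2005.04607.
\bibitem{DX} H. Donnelly and F. Xavier, On the differential form spectrum of negatively curved Riemannian manifolds, Amer. J. Math. 106 (1984).
\bibitem{Fa} H. Fan, Schr\"odinger equations, deformation theory and $tt^*$-geometry, arXiv:1107.1290.
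\bibitem{FW} H. Fan and J. Wang, Hodge theory of Novikov type Landau--Ginzburg models, arXiv:2610.27517.
\bibitem{FS} M. Farber and E. Shustin, Witten deformation and polynomial differential forms, Geom. Dedicata 80 (2000).
\bibitem{Fl} A. Floer, Witten's complex and infinite dimensional Morse theory, J. Differential Geom. 30 (1989).
\bibitem{Gr} M. Gromov, K\"ahler hyperbolicity and $L_2$-Hodge theory, J. Differential Geom. 33 (1991).
\bibitem{He} F. He, Topology of gradient Ricci shrinkers via weighted $L^2$ cohomology, arXiv:2605.04476.
\bibitem{KL} S. Klimek and A. Lesniewski, Local rings of singularities and $N=2$ supersymmetric quantum mechanics, Comm. Math. Phys. 136 (1991).
\bibitem{LW} S. Li and H. Wen, On the $L^2$-Hodge theory of Landau--Ginzburg models, arXiv:1903.02713.
\bibitem{Pa} P. Pansu, Cohomologie $L^p$ et pincement, Comment. Math. Helv. 83 (2008).
\bibitem{RV} T. O. Rot and R. C. A. M. Vandervorst, Morse--Conley--Floer homology, J. Topol. Anal. 6 (2014).
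\bibitem{Si} C. Simpson, Higgs bundles and local systems, Publ. Math. IH\'ES 75 (1992).
\bibitem{TY} G. Tian and S.-T. Yau, Complete K\"ahler manifolds with zero Ricci curvature I, J. Amer. Math. Soc. 3 (1990).
\bibitem{Wi} E. Witten, Supersymmetry and Morse theory, J. Differential Geom. 17 (1982).
\bibitem{WY} D. Wu and S.-T. Yau, Invariant metrics on negatively pinched complete K\"ahler manifolds, arXiv:1711.09475.
\end{thebibliography}
\end{document}
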